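# Horseshoes and extremal Lyapunov exponents for lattices of interacting classical spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that lattices of classical spins with nearest-neighbor XYZ interaction have chaotic trajectories for every choice of couplings except the Ising one. The proof covers the seven lattices for which de Wijn, Hess and Fine inferred chaos from simulations, and it includes the Heisenberg and XX cases. For suitable lattice sizes, each system has a Smale horseshoe and has no complete set of real-analytic integrals of motion. We also bound the largest Lyapunov exponent of every trajectory, uniformly in the size. On the bipartite lattices, chaotic trajectories attain this bound in the Ising limit, including its prefactor.

---

Statistical physics relies on the expectation that interacting many-body systems are chaotic, but this has been proved for few systems with smooth dynamics. Classical spin lattices are a natural test, because a whole class of Hamiltonians can be examined at once. De Wijn, Hess and Fine [1,2] computed the largest Lyapunov exponent $\lambda_{\max}$ for thousands of couplings on seven lattices. They found it positive except at the Ising point, and proposed that no other integrable case exists on the infinite lattices. They also gave a heuristic derivation of a power law near that point.

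Sampling cannot exclude exceptional couplings, and small clusters do have nontrivial integrable cases [2–4]. Other related studies concern chaos in few-spin clusters [4,5] and the instability of spatially uniform periodic motions [6,7]. An unstable periodic orbit does not by itself imply chaos. The known size-independent bound on $\lambda_{\max}$ [2,6] does not vanish in the Ising limit. We know of no published proof of chaos for this class of lattices.

In this Letter, we give such a proof for all non-Ising couplings. We use the known relation between chaos near a saddle-center and reflection in a one-dimensional scattering problem. It goes back to Lerman [8] and Grotta Ragazzo [9], and was connected to nonintegrability in Refs. [10,11]. The new ingredients are invariant spin patterns that together cover every lattice and coupling, and the solution of their scattering problems. We first state the results, then construct the chaotic trajectories, and finally treat integrability and the size of the exponents.

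We consider unit vectors $\mathbf S_i$ with the Hamiltonian and equations of motion

$$
H=\sum_{i<j}^{\rm NN}\mathbf S_i\cdot J\mathbf S_j,\qquad
\dot{\mathbf S}_i=\mathbf S_i\times\mathbf h_i,\qquad
\mathbf h_i=J\sum_{j(i)}\mathbf S_j, \tag{1}
$$

where $J=\mathrm{diag}(J_x,J_y,J_z)$. We denote the flow by $\Phi^t$ and set $\lambda_{\max}=\limsup_{t\to\infty}t^{-1}\ln\|D\Phi^t\|$. The ordered moduli of the couplings are $J_1\ge J_2\ge J_3$, and $\varepsilon=J_2+J_3$. The coupling is *non-Ising* if $J_2>0$.

The lattices are those of Ref. [1], with period $L$ in each extended direction and with $n$ nearest neighbors. The bipartite ones are the chain (L1), the rectangular ladder (L2), the square lattice (L3), the square bilayer (L4) and the cubic lattice (L5). The triangular ladder (L6) is a ring with bonds at distances 1 and 2. The triangular lattice (L7) has bond vectors $\pm(1,0),\pm(0,1),\pm(1,1)$.

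Our results, for any of these lattices and any non-Ising coupling, are the following.

**(i)** There is an integer $L_0$ such that, for every multiple $L$ of $L_0$, an invariant subsystem of (1) contains a Smale horseshoe. For the XX chain ($J_1=J_2$, $J_3=0$), this is meant modulo a global rotation. Consequently, the flow has positive topological entropy, and it has an ergodic measure with positive Kolmogorov–Sinai entropy and $\lambda_{\max}>0$. One can take $L_0=12$, except possibly for (L1) with $J_1=J_2\ge2J_3>0$ and for (L6) with two equal couplings.

**(ii)** For the same $L$, the system of $N$ spins does not have $N$ independent, Poisson-commuting, real-analytic integrals. If $J_x,J_y,J_z$ are distinct and the middle one is nonzero, this holds for all sufficiently large $L$.

**(iii)** For any $L$, every trajectory obeys

$$
\lambda_{\max}\le n\left(\sqrt{J_1\varepsilon}+\varepsilon\right). \tag{2}
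$$

On (L1–L5) with $L$ divisible by 6, the supremum $\lambda^*$ of $\lambda_{\max}$ over ergodic measures of positive entropy obeys

$$
\lambda^*\ge n\sqrt{(J_1-J_2)\,\varepsilon}. \tag{3}
$$

Hence $\lambda^*/(n\sqrt{J_1\varepsilon})\to1$ in the Ising limit, uniformly in $L$. With the normalization $J_1^2+J_2^2+J_3^2=1$ and $J_{\max}=J_1$ of Ref. [1], $\lambda^*$ is of order $n(1-J_{\max})^{1/4}$.

**(iv)** On the infinite lattice at infinite temperature, the limit

$$
\Lambda=\lim_{t\to\infty}t^{-1}\ln\|D\Phi^t\|_{\ell^2\to\ell^2}
$$

exists almost surely, is nonrandom, and is positive. It obeys (2), and on (L1–L5) it also obeys (3).

Throughout, we may permute the couplings by a global rotation. We may multiply them by a nonzero constant, by rescaling time and, if needed, inverting all spins. On a bipartite lattice, rotating one sublattice by $\pi$ about an axis reverses two couplings [2], so that all signs can be chosen freely.

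We begin with a system of two unit spins, to which all cases but one will be reduced:

$$
\begin{aligned}
\dot{\mathbf A}&=\mathbf A\times[Q\mathbf A+\alpha(Q-P)(\mathbf B-\mathbf A)],\\
\dot{\mathbf B}&=\mathbf B\times[Q\mathbf B+\beta(Q-P)(\mathbf A-\mathbf B)].
\end{aligned} \tag{4}
$$

Here $Q$ and $P$ are real symmetric matrices, $\alpha,\beta>0$, and $\alpha+\beta=1$. With the two area forms weighted by $\beta$ and $\alpha$, this system has the Hamiltonian

$$
E=\tfrac\beta2\,\mathbf A\cdot Q\mathbf A+\tfrac\alpha2\,\mathbf B\cdot Q\mathbf B-\tfrac{\alpha\beta}2(\mathbf A-\mathbf B)\cdot(Q-P)(\mathbf A-\mathbf B).
$$

The sphere $\mathbf A=\mathbf B=\mathbf S$ is invariant. The motion on it, and the linearized equation for $\boldsymbol\xi=\mathbf A-\mathbf B$, are

$$
\dot{\mathbf S}=\mathbf S\times Q\mathbf S,\qquad
\dot{\boldsymbol\xi}=\boldsymbol\xi\times Q\mathbf S+\mathbf S\times P\boldsymbol\xi. \tag{5}
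$$

The first equation is the Euler top. Suppose that $Q$ has eigenvalues $Q_+>Q_0>Q_-$, and let $\mathbf e$ be a unit eigenvector for $Q_0$. Put

$$
\tilde Q=Q-Q_0,\qquad \tilde P=P-Q_0,\qquad \mu^2=(Q_+-Q_0)(Q_0-Q_-),\quad \mu>0.
$$

The points $\pm\mathbf e$ are saddles of the top. They are joined by four separatrices, two for each orientation of $\mathbf e$:

$$
\mathbf S(t)=\mathbf e\tanh\mu t+\mathbf u\,\mathrm{sech}\,\mu t,\qquad
\tilde Q\mathbf u=-\mu\mathbf w,\qquad \mathbf w=\mathbf u\times\mathbf e, \tag{6}
$$

where $\mathbf u\perp\mathbf e$ is a unit vector.

Each separatrix is half of a great circle. Along it, $\mathbf v=\mathbf e\,\mathrm{sech}\,\mu t-\mathbf u\tanh\mu t$ and $\mathbf w=\mathbf S\times\mathbf v$ form a parallel tangent frame. Since $\mathbf S\cdot Q\mathbf S=Q_0$, the tangential part of $\dot{\boldsymbol\xi}$ is $\mathbf S\times\tilde P\boldsymbol\xi$. We write $\boldsymbol\xi=X\mathbf v+Y\mathbf w$, use subscripts for matrix elements, and put $m=\tilde P_{ww}$. Then

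$$
\dot X=-\tilde P_{vw}X-mY,\qquad \dot Y=\tilde P_{vv}X+\tilde P_{vw}Y .
$$

For $m\ne0$, this is equivalent to $\ddot X=(\tilde P_{vw}^2-d\tilde P_{vw}/dt-m\tilde P_{vv})X$. Inserting $\mathbf v(t)$ gives

$$
\ddot X+\omega^2X=\left(V_0\,\mathrm{sech}^2\mu t+V_1\,\mathrm{sech}\,\mu t\,\tanh\mu t\right)X, \tag{7}
$$

with

$$
\begin{aligned}
\omega^2&=m\tilde P_{uu}-P_{uw}^2=\det\tilde P|_{\mathbf e^\perp},\\
V_0&=\omega^2+\mu P_{uw}+P_{ew}^2-m\tilde P_{ee},\\
V_1&=\mu P_{ew}-2P_{ew}P_{uw}+2mP_{eu}.
\end{aligned} \tag{8}
$$

Note that $\omega^2>0$ implies $m\ne0$.

Equation (7) is the Schrödinger equation with the Scarf II potential. Choose real $a,b$ such that $(a+\frac12+ib)^2=\frac14-(V_0-iV_1)/\mu^2$. For $\omega>0$, the ratio of the reflection amplitude to the transmission amplitude is [12]

$$
\frac{\cos\pi a\,\sinh\pi b}{\cosh(\pi\omega/\mu)}+i\,\frac{\sin\pi a\,\cosh\pi b}{\sinh(\pi\omega/\mu)} .
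$$

It vanishes only if $b=0$ and $a$ is an integer. Therefore, Eq. (7) reflects unless

$$
V_1=0\quad\text{and}\quad V_0/\mu^2\in\{0,-2,-6,-12,\dots\}. \tag{9}
$$

In particular, it reflects whenever $V_0>0$ or $V_1\ne0$.

We now show that *the system (4) has a horseshoe if $\omega^2>0$ and Eq. (7) reflects on all four separatrices*. This criterion is of the type established in Refs. [8,9,11]. We include the argument because we need a variant of it later.

The equilibria $\mathbf A=\mathbf B=\pm\mathbf e$ have eigenvalues $\pm\mu$ and $\pm i\omega$. By the Lyapunov center theorem, the first is surrounded by a smooth family of hyperbolic periodic orbits $\gamma_r^+$ of small amplitude $r$. Inversion of both spins preserves $E$ and reverses time, so it gives orbits $\gamma_r^-$ of the same energy near the second equilibrium.

Use the coordinates $\mathbf S=(\mathbf A+\mathbf B)/|\mathbf A+\mathbf B|$ and $\boldsymbol\eta=(\mathbf A-\mathbf B)/r$. Because $\mathbf A=\mathbf B$ is invariant, the equations of motion in these coordinates extend smoothly to $r=0$, where they become Eqs. (5). With a suitable normalization of $r$, the orbits $\gamma_r^\pm$ tend to the ellipses $\mathbf S=\pm\mathbf e$, $|\boldsymbol\eta\cdot\tilde P\boldsymbol\eta|=1$. Compact pieces of their strong stable and unstable manifolds depend continuously on $r$ in the $C^1$ sense, down to $r=0$ [13].

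On the real solutions of Eq. (7), define the positive quadratic forms

$$
I_\pm=\lim_{t\to\pm\infty}|\boldsymbol\eta\cdot\tilde P\boldsymbol\eta|
=\lim_{t\to\pm\infty}\frac{\dot X^2+\omega^2X^2}{|m|}.
$$

At $r=0$, the unstable manifold of $\gamma^-_0$ over the separatrix (6) consists of the solutions with $I_-=1$. The stable manifold of $\gamma_0^+$ consists of those with $I_+=1$. These two ellipses have equal areas, since the Wronskian is constant. They coincide exactly when there is no reflection. Otherwise, being concentric, they cross transversally at four points.

Take the section $\mathbf S\cdot\mathbf e=0$ near $\mathbf S=\mathbf u$. At $r=0$, the derivative of $E$ along $\mathbf w$ is $-\mu\ne0$. The condition $E=E(\gamma_r^\pm)$ therefore determines $\mathbf S$ on the section as a smooth function of $(r,\boldsymbol\eta)$. Thus $\boldsymbol\eta$ is a coordinate on the section within the energy shell, and the transverse crossings persist for small $r>0$.

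Reversing $\mathbf e$ gives a transverse connection in the opposite direction. By the inclination lemma and the Smale–Birkhoff theorem [14], this cycle produces a horseshoe containing $\gamma_r^+$. The variational principle and Ruelle's inequality give the consequences stated in (i).

We also need the size of the exponents on this horseshoe. The Floquet exponent of $\gamma_r^+$ tends to $\mu$ as $r\to0$. Bernoulli measures that give nearly all their weight to the symbol of $\gamma_r^+$ have positive entropy and converge weakly to the measure on that orbit. Their exponent is the average of a continuous function, namely the expansion rate along the one-dimensional unstable direction. Hence there are ergodic measures of positive entropy with $\lambda_{\max}>\mu-\delta$, for every $\delta>0$.

We next embed the system (4) in the lattices by means of three patterns.

*Pattern I* assigns $\mathbf A$ or $\mathbf B$ to each site. If each $\mathbf A$ site has $n_A$ neighbors of the other type, and each $\mathbf B$ site has $n_B$, then Eq. (1) reduces to Eq. (4) with

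$$
Q=nJ,\qquad P=\rho Q,\qquad \rho=1-(n_A+n_B)/n .
$$

On (L1), (L3) and (L5–L7), place $\mathbf A$ where the sum of the coordinates is divisible by 3. This gives $\rho=-1/2$. On (L2) and (L4), use the same checkerboard on both legs or layers. This gives $\rho=-1/3$ and $-3/5$, respectively.

For $J_x>J_y>J_z$, we have $P_{uw}=-\rho\mu$ and $\tilde P_{uu}=\tilde P_{ee}$. Equations (8) yield

$$
\omega^2=n^2(J_y-\rho J_x)(J_y-\rho J_z),\qquad V_0=-\rho(1+\rho)\mu^2,\qquad V_1=0. \tag{10}
$$

Since $-1<\rho<0$, we have $V_0>0$. If also $J_y\ge|J_z|$, then $\omega^2>0$, and there is a horseshoe.

On a bipartite lattice with $J_1>J_2>0$, we can choose $J=\mathrm{diag}(J_1,J_2,-J_3)$. Then $\mu=n\sqrt{(J_1-J_2)\varepsilon}$, which proves Eq. (3); for $J_1=J_2$ its right-hand side vanishes. This also proves (i) for the chain unless $J_1=J_2$.

For the other two patterns, the spins depend on a single integer $k$. We take $k=x_1$ on (L1–L3) and (L7), and $k=x_1+x_2$ on (L4) and (L5). Up to a constant factor, the local field is

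$$
\mathbf h_k=J(\mathbf S_{k-1}+\kappa\mathbf S_k+\mathbf S_{k+1}), \tag{11}
$$

with the following values of $\kappa$.

| Lattice | L1 | L2 | L3 | L4 | L5 | L7 |
|---|---|---|---|---|---|---|
| $\kappa$ | 0 | 1 | 2 | 1/2 | 1 | 1 |

On (L6), $\mathbf h_k=J(\mathbf S_{k-2}+\mathbf S_{k-1}+\mathbf S_{k+1}+\mathbf S_{k+2})$.

*Pattern II* is the periodic sequence $\mathbf A,\mathbf B,R\mathbf A,R\mathbf B$, with $R=\mathrm{diag}(1,-1,-1)$. It is invariant because the rotation $R$ commutes with $J$. It gives Eq. (4) with $\alpha=\beta=1/2$, $Q=\mathrm{diag}(Q_x,Q_y,Q_z)$ and $P=\mathrm{diag}(P_x,Q_y,Q_z)$, where

$$
\begin{aligned}
&Q=\mathrm{diag}\big((\kappa+2)J_x,\ \kappa J_y,\ \kappa J_z\big),&&P_x=(\kappa-2)J_x&&\text{for Eq. (11)},\\
&Q=\mathrm{diag}(4J_x,\,-2J_y,\,-2J_z),&&P_x=0&&\text{for (L6)}.
\end{aligned}
$$

Suppose that

$$
Q_x>Q_y>Q_z,\qquad 2P_x\le Q_y+Q_z. \tag{12}
$$

Then $\tilde P_{ee}=P_{ew}=0$ and $P_{uw}=-\mu(P_x-Q_z)/(Q_x-Q_z)$. Equations (8) give

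$$
\omega^2=(Q_y-Q_z)(Q_y-P_x),\qquad
V_0=(Q_y-Q_z)\big[(Q_y-P_x)-\theta\,(P_x-Q_z)\big],
$$

where $\theta=(Q_x-Q_y)/(Q_x-Q_z)$ lies in $(0,1)$. By (12), $Q_y-P_x$ is positive and is at least $P_x-Q_z$. Hence $\omega^2>0$ and $V_0>0$, and there is a horseshoe.

This settles most of the remaining cases.

- On (L2–L5), the choice $J=\mathrm{diag}(J_1,J_2,-J_3)$ satisfies (12) for every non-Ising coupling, because $0<\kappa\le2$.
- On (L7), conditions (12) read $3J_x>J_y>J_z$ and $J_y+J_z\ge-2J_x$. They hold for distinct couplings if we arrange $J_x=J_1$ and $J_y>J_z$. They also hold for $J=\mathrm{diag}(1,1,\Delta)$ with $-3\le\Delta<1$.
- On (L6) with distinct couplings, arrange $J_x=J_1$. If $J_y+J_z\le0$, then (12) holds with the labeling $J_y<J_z$. Otherwise, Pattern I applies with the labeling $J_y>J_z$.

All cases left over can be brought to the form $J=\mathrm{diag}(1,1,\Delta)$. They are (L1) with $0\le\Delta\le1$, (L7) with $\Delta\ge1$ or $\Delta<-3$, and (L6) with any $\Delta$.

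*Pattern III* uses this axial symmetry. For an angle $0<q<\pi/2$, put $c=\cos q$, $s=\sin q$ and

$$
F_\pm=\mathrm{diag}(c,-c,-1)\pm s\sigma,\qquad \sigma=\mathbf e_x\mathbf e_y^T+\mathbf e_y\mathbf e_x^T .
$$

The matrices $F_\pm$ are rotations by $\pi$ about horizontal axes, and they commute with $J$. Their product is a rotation by $2q$ about $\mathbf e_z$.

Let $G_0=1$, with $G_{k+1}=G_kF_+$ for even $k$ and $G_{k+1}=G_kF_-$ for odd $k$. Set $\mathbf S_k=G_k\mathbf A$ for $k\equiv0,1\pmod4$, and $\mathbf S_k=G_k\mathbf B$ otherwise. This pattern has period $L$ if $L$ is divisible by 4 and $qL\in2\pi\mathbb Z$.

In the frame $G_k$, the two adjacent spins of an $\mathbf A$ site are $F_+\mathbf A$ and $F_-\mathbf B$. The same holds with $\mathbf A$ and $\mathbf B$ exchanged. The field (11) therefore leads to Eq. (4) with $\alpha=\beta=1/2$ and

$$
Q=\mathrm{diag}\big(\kappa+2c,\ \kappa-2c,\ (\kappa-2)\Delta\big),\qquad P=\kappa J+2s\sigma. \tag{13}
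$$

On (L1) with $\Delta>0$, choose a rational $q/\pi$ with $c<\Delta$. On (L7), choose $q=\pi/3$. In both cases, $Q_0=\kappa-2\tau c$ with $\tau=\mathrm{sign}\,\Delta$, and $\mathbf e$ is a horizontal coordinate axis. Denoting the other horizontal axis by $\mathbf f$, we have

$$
\tilde P_{ee}=\tilde P_{ff}=2\tau c,\qquad \tilde P_{zz}=2\tau c+\kappa(\Delta-1),\qquad \tilde Q_{ff}=4\tau c .
$$

Since $\tau\kappa(\Delta-1)\ge0$, it follows that $\omega^2=\tilde P_{ff}\tilde P_{zz}>0$.

To evaluate $V_1$, we use two identities. Equation (6) gives $\mu w_f=-\tilde Q_{ff}u_f$. Writing the adjugate of $\tilde P|_{\mathbf e^\perp}$ in the bases $(\mathbf u,\mathbf w)$ and $(\mathbf f,\mathbf e_z)$ gives $mu_f-P_{uw}w_f=\tilde P_{zz}u_f$. Thus

$$
V_1=\pm2su_f\,(2\tilde P_{zz}-\tilde Q_{ff})=\pm4su_f\,\kappa(\Delta-1),
$$

where neither $u_f$ nor $w_f$ vanishes. If $\kappa(\Delta-1)\ne0$, then $V_1\ne0$. Otherwise, $\tilde P|_{\mathbf e^\perp}$ is $2\tau c$ times the identity, and $V_0=4s^2w_f^2>0$. Either way, there is a horseshoe. This includes the Heisenberg chain, for which $q=\pi/3$ is allowed.

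On (L6), the bonds of length 2 join spins of opposite types through the rotations $F_+F_-$ and $F_-F_+$. With $g=\cos2q$, and after dropping a factor of 2,

$$
Q=\mathrm{diag}(g+c,\ g-c,\ 0),\qquad P=-\mathrm{diag}(g,g,\Delta)+s\sigma .
$$

For $0<q<\pi/6$, we have $\mathbf e=\pm\mathbf e_z$, $\mu^2=c^2-g^2$, $\omega^2=g^2-s^2>0$ and $V_1=0$. Write $\mathbf u=(\cos\phi,\sin\phi,0)$. Equation (6) gives $\cos2\phi=-g/c$ and $\sin2\phi=\pm\mu/c$. Hence $P_{uw}=\mp sg/c$, $m=-g\mp s\mu/c$, and

$$
V_0=g^2-s^2-\Delta g\mp\frac{s\mu}{c}(g+\Delta).
$$

As $q\to0$, $\mu^2\simeq3q^2$. The ratio $V_0/\mu^2$ then diverges if $\Delta\ne1$, and tends to $-1\mp2/\sqrt3$ if $\Delta=1$. For either sign, it is thus an analytic function of $q$ that is not identically equal to any of the values in (9). It takes those values only at isolated $q$, and we choose a rational $q/\pi$ that avoids them.

The only case still missing from (i) is the XX chain, $J=\mathrm{diag}(1,1,0)$. Here we use the period-six pattern $\mathbf A,\mathbf B,\mathbf C,\mathbf C,\mathbf B,\mathbf A$. This three-spin system conserves

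$$
E=\tfrac12(\mathbf A\cdot J\mathbf A+\mathbf C\cdot J\mathbf C)+\mathbf B\cdot J(\mathbf A+\mathbf C),\qquad M=A_z+B_z+C_z .
$$

Consider the invariant manifold $\mathbf C=\mathbf A$ at $E=0$ and $M=1$. Let $z=A_z$, and let $\varphi$ be the azimuth of $\mathbf A$. The conservation laws give $B_z=1-2z$ and $\mathbf A\cdot J\mathbf B=-(1-z^2)/2$. The equations of motion then give

$$
\dot\varphi=z/2,\qquad \dot z^2=\tfrac14(1-z)^2(1+z)(15z-1),
$$

with the solution

$$
1-z(t)=\frac{14}{11+4\cosh\sqrt7\,t}. \tag{14}
$$

This trajectory is homoclinic to the equilibrium $O$ given by $\mathbf A=\mathbf C=-\mathbf B=\mathbf e_z$. Within $\mathbf C=\mathbf A$, the linearization at $O$ acts on the components $S_x+iS_y$ of $\mathbf A$ and $\mathbf B$ by the matrix $i\left(\begin{smallmatrix}1&1\\-2&0\end{smallmatrix}\right)$. Its eigenvalues are $(i\pm\sqrt7)/2$. The rotations of the trajectory about $\mathbf e_z$ sweep out the two-dimensional stable and unstable manifolds of $O$ within $\mathbf C=\mathbf A$.

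The difference $\boldsymbol\xi=\mathbf A-\mathbf C$ obeys the linearized equation $\dot{\boldsymbol\xi}=\boldsymbol\xi\times\mathbf h+\mathbf A\times J\boldsymbol\xi$, where $\mathbf h=J(\mathbf A+\mathbf B)$. Write $\boldsymbol\xi=X\hat{\boldsymbol\varphi}+Y\mathbf A\times\hat{\boldsymbol\varphi}$, with $\hat{\boldsymbol\varphi}$ the azimuthal unit vector. This frame turns relative to a parallel frame at the rate $z\dot\varphi=z^2/2$. Also, $\mathbf A\cdot\mathbf h=(1-z^2)/2$. These two contributions add up to $1/2$, and we obtain $\dot Y=X/2$ and $\dot X=-(z^2-\frac12)Y$. Thus

$$
\ddot Y+\tfrac14Y=VY,\qquad V=\tfrac12(1-z^2). \tag{15}
$$

To show that Eq. (15) reflects, let $Y_1$ and $Y_2$ be its even and odd solutions, with $Y_1(0)=\dot Y_2(0)=1$. Without reflection, the quadratic forms $\lim_{t\to\pm\infty}(\dot Y^2+Y^2/4)$ would coincide. By parity, their cross term $K$ would then vanish. Using Eq. (15) and integrating by parts, we find

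$$
K=\lim_{t\to\infty}\left(\dot Y_1\dot Y_2+\tfrac14Y_1Y_2\right)=\int_0^\infty(-\dot V)\,Y_1Y_2\,dt .
$$

For $t\ge0$, Eq. (14) gives $0\le-\dot V\le7\sqrt7\,e^{-\sqrt7t}$. Since $0\le V\le1/2$, comparison with constant coefficients gives $Y_1Y_2\ge\sin t$ on $[0,\pi]$, and $|Y_1Y_2|\le\sinh t$ for all $t\ge0$. Furthermore, $\cosh(\sqrt7\pi/6)<9/4$ implies $V(\pi/6)>0.45$, while $V(5\pi/6)\le7e^{-5\sqrt7\pi/6}<0.01$. Therefore,

$$
K\ge\frac{V(\pi/6)-V(5\pi/6)}2-\frac{7\sqrt7\,e^{-(\sqrt7-1)\pi}}{2(\sqrt7-1)}>0.22-0.05>0 .
$$

The role of the Lyapunov orbits is now played by exact rotating solutions $\gamma_r$. They have $\mathbf B=-\mathbf e_z$, $A_z=C_z=\sqrt{1-r^2}$ and $J\mathbf C=-J\mathbf A$, and they rotate with angular velocity $\sqrt{1-r^2}$. For small $r>0$, rotations about $\mathbf e_z$ act freely on the level $M=M(\gamma_r)$. The quotient is a Hamiltonian system with two degrees of freedom, in which $\gamma_r$ is an equilibrium. Its eigenvalues are those in the rotating frame, and they tend to $(\pm\sqrt7\pm i)/2$ as $r\to0$. It is thus a saddle-focus.

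We repeat the rescaling $\boldsymbol\eta=\boldsymbol\xi/r$, now with a section of codimension two that is transverse to the homoclinic surface. The differentials of $E$ and $M$ are independent on that surface, because the motion (14) is not a rigid rotation. Fixing $E$ and $M$ at their values on $\gamma_r$ again leaves $\boldsymbol\eta$ as a coordinate on the section. As $r\to0$, the traces of the stable and unstable manifolds of $\gamma_r$ converge in $C^1$ to two concentric ellipses of equal area. These are distinct, since $K\ne0$, and so they cross transversally.

Devaney's theorem [15] states that a homoclinic orbit to a saddle-focus of a two-degree-of-freedom Hamiltonian system, if transverse within the energy shell, implies horseshoes in that shell. The quotient therefore has a horseshoe. The entropy of the original flow is at least that of the quotient, which completes the proof of (i).

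We turn to (ii). By the Morales–Ramis theorem [16], complete meromorphic integrability near a complex trajectory implies that the identity component of the differential Galois group of its variational equation is Abelian. The same then holds for the Zariski closure of the monodromy group, also on invariant subspaces and their quotients. We apply this near the real phase space, as in Refs. [10,11].

Real-analytic integrals extend holomorphically to a complex neighborhood of the phase space. Parametrize the separatrix (6) as $\mathbf e\sin\vartheta+\mathbf u\cos\vartheta$. For the complex trajectory, take a thin neighborhood of $-\pi/2\le\vartheta\le\pi/2$ with the two endpoints removed. A small loop around an endpoint shifts $t$ by $\pm2\pi i/\mu$.

At each end, Eq. (7) has solutions equal to $e^{\pm i\omega t}$ times convergent series in $e^{-\mu|t|}$. They are eigenvectors of the corresponding monodromy matrix, with eigenvalues $e^{\pm2\pi\omega/\mu}$. These are not roots of unity, so each matrix generates a group with connected Zariski closure. Both matrices therefore lie in the identity component. They commute only if they share their eigenlines, and reflection excludes this. Thus (ii) holds wherever Patterns I–III were used.

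For the XX chain, we use Eq. (13) with $\kappa=\Delta=0$ and $q=\pi/3$. Then $\mu=1$ and $m=\pm\sqrt3$, and Eq. (7) becomes $\ddot X=(3-3\,\mathrm{sech}^2t)X$. The monodromy eigenvalues $e^{\pm2\pi i\sqrt3}$ are again not roots of unity. Put $\nu=\sqrt3$ and $\ell=(\sqrt{13}-1)/2$. One eigenvector at $t=-\infty$ is

$$
X=e^{\nu t}\,{}_2F_1\!\left(-\ell,\ell+1;1+\nu;\tfrac12(1+\tanh t)\right).
$$

By Gauss's connection formula, its coefficients along the two eigenvectors at $t=+\infty$ are

$$
\frac{\Gamma(1+\nu)\Gamma(\nu)}{\Gamma(1+\nu+\ell)\Gamma(\nu-\ell)},\qquad
\frac{\Gamma(1+\nu)\Gamma(-\nu)}{\Gamma(-\ell)\Gamma(1+\ell)} .
$$

Both are nonzero, so the monodromy matrices do not commute.

Now let $J_x>J_y>J_z$ with $J_y\ne0$, and let $L$ be arbitrary. Linearize around the spatially uniform separatrix, and decompose the perturbation into Fourier modes, as in Ref. [6]. An eigenvalue $n\rho$ of the adjacency matrix gives Eq. (5) with $Q=nJ$ and $P=\rho Q$. On each lattice, the values of $\rho$ become dense near zero as $L$ grows. For small $\rho\ne0$, Eq. (10) gives $\omega^2>0$ and violates (9). The same monodromy argument then completes the proof of (ii).

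To prove Eq. (2), let $|J_z|=J_1$, and let $\{\boldsymbol\xi_i\}$ be a tangent vector evolving along any trajectory. Put $U^2=\sum_i|\boldsymbol\xi_i|^2$ and $Z^2=\sum_i\xi_{iz}^2$. The term $\boldsymbol\xi_i\times\mathbf h_i$ of the linearized equation does not change $U$, and the adjacency matrix has norm $n$. Hence

$$
U\dot U\le nU(J_1Z+\varepsilon U).
$$

For a bond $ij$, define $T=\boldsymbol\xi_i\otimes\mathbf S_j+\mathbf S_i\otimes\boldsymbol\xi_j$. Since $\boldsymbol\xi_i\perp\mathbf S_i$, the squares of its nine entries sum to $|\boldsymbol\xi_i|^2+|\boldsymbol\xi_j|^2$. This bond contributes

$$
(\xi_{iz},\ \xi_{jz})\begin{pmatrix}J_y&-J_x\\-J_x&J_y\end{pmatrix}\begin{pmatrix}T_{xy}\\T_{yx}\end{pmatrix}
$$

to $Z\dot Z$, and the matrix here has norm $\varepsilon$. Summing over the bonds with the Cauchy–Schwarz inequality gives $Z\dot Z\le n\varepsilon UZ$. Therefore, $W=\varepsilon U^2+J_1Z^2$ satisfies

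$$
\tfrac12\dot W\le2n\varepsilon J_1UZ+n\varepsilon^2U^2\le n\left(\sqrt{J_1\varepsilon}+\varepsilon\right)W .
$$

Since $W$ lies between two positive multiples of $U^2$, Eq. (2) follows. This completes the proof of (iii).

Finally, we prove (iv). Iterating the integral form of Eq. (1) and of its linearization shows that the matrix elements of $D\Phi^t$ depend continuously on the initial state in the product topology. It also shows that they decay faster than exponentially with distance, uniformly in that state. The norm $\|D\Phi^t\|$ is thus a lower semicontinuous, translation-invariant function of the initial state.

At infinite temperature, the spins are independent and uniformly distributed, so the translates of almost every state are dense. For such a state, $\|D\Phi^t\|$ equals its supremum over all states, at every $t$. This supremum is submultiplicative in $t$, so $\Lambda$ exists and is nonrandom.

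The estimate for $W$ applies unchanged and gives the upper bound. For the lower bounds, take a periodic state and truncate a periodic tangent vector to a large box. The boundary contribution is negligible, so the supremum is at least the norm of $D\Phi^t$ on the finite lattice. Hence $\Lambda$ is at least every exponent found in (i) and (iii).

These results have a definite limitation. The horseshoes have zero phase-space volume and need not lie on the zero-energy shell. The exponent $\Lambda$ is controlled by rare regions, because the infinite-size limit precedes the long-time limit. For the typical trajectories of a finite lattice simulated in Ref. [1], we have proved only the upper bound (2). The positivity of their exponent, and the proposed law $\lambda_{\max}\sim(1-J_{\max})^{1/3}$, remain unproved. That law is compatible with (iii). The power $1/4$ appears in Ref. [1] as an estimate for moderate anisotropy, and (iii) shows that it governs the most unstable chaotic trajectories all the way to the Ising limit.

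In conclusion, on all seven lattices, every non-Ising coupling produces horseshoes and excludes real-analytic Liouville integrability for infinitely many sizes. No exceptional point of the interaction sphere remains. On the bipartite lattices, the largest exponent attainable by chaotic motion near the Ising point is asymptotically $n\sqrt{J_1(J_2+J_3)}$.

---

[1] A. S. de Wijn, B. Hess, and B. V. Fine, Phys. Rev. Lett. **109**, 034101 (2012); arXiv:1205.2901.

[2] A. S. de Wijn, B. Hess, and B. V. Fine, J. Phys. A **46**, 254012 (2013); arXiv:1209.1468.

[3] R. Steinigeweg and H.-J. Schmidt, Math. Phys. Anal. Geom. **12**, 19 (2009).

[4] E. Magyari, H. Thomas, R. Weber, C. Kaufman, and G. Müller, Z. Phys. B **65**, 363 (1987).

[5] K. Nakamura and A. R. Bishop, Phys. Rev. B **33**, 1963 (1986).

[6] I. Ermakov, O. Lychkovskiy, and B. V. Fine, arXiv:2409.00258.

[7] A. Pizzi, L.-H. Kwan, B. Evrard, C. B. Dag, and J. Knolle, arXiv:2408.10301.

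[8] L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991).

[9] C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994).

[10] J. J. Morales-Ruiz and J. M. Peris, Ann. Fac. Sci. Toulouse Math. **8**, 125 (1999).

[11] K. Yagasaki and S. Yamanaka, SIGMA **15**, 049 (2019); arXiv:1907.01161.

[12] A. Khare and U. P. Sukhatme, J. Phys. A **21**, L501 (1988); F. Cannata, J.-P. Dedonder, and A. Ventura, arXiv:quant-ph/0606129, Sec. 5.3.

[13] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977).

[14] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[15] R. L. Devaney, J. Differential Equations **21**, 431 (1976).

[16] J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. **8**, 33 (2001).
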